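\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{definition}[lem]{Definition}
{\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{example}[lem]{Example}}
\numberwithin{equation}{section}
\newenvironment{customtheorem}[1]
{\par\medskip\noindent\textbf{Theorem #1.} \itshape}{\par\medskip}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf One-sided curvature bounds for the Bergman metric and Bergman-negligible subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

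\begin{abstract}
Let $D$ be a bounded domain in $\bC^n$, $n\ge2$, and let $H$ be the holomorphic sectional curvature of its Bergman metric. Ebenfelt, Treuer and Xiao proved that if $H$ is constant, then $D$ is biholomorphic to the ball less a Bergman-negligible set. We reach the same conclusion from an inequality. It suffices that $H$ stay on one side of a negative constant and approach it at least as fast as the $2n$-th power of the distance to the boundary. No completeness, pseudoconvexity or boundary regularity is assumed. If $D$ is smoothly bounded, or is pseudoconvex with one smooth strongly pseudoconvex point, no decay is needed: either of the bounds $H\le -2/(n+1)$ and $H\ge -2/(n+1)$, near one suitable boundary point, is enough. Examples show that neither bound is enough for a general bounded domain.
\end{abstract}

\renewcommand{\thefootnote}{}
\footnotetext{Keywords. Uniformization, Bergman metric, holomorphic sectional curvature, scalar curvature rigidity.}
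\footnotetext{Mathematics Subject Classification. Primary 32Q05; Secondary 32Q30, 32A36, 32T15, 53C24.}

\section{Introduction}

Let $D\subset\bC^n$ be a bounded domain with Bergman kernel $K(z,w)$, and write $K=K(z,z)$. We denote the Bergman metric by $g_{i\bar j}=\partial_i\partial_{\bar j}\log K$, its holomorphic sectional curvature by $H=H(z,X)$, and its scalar curvature by $S$. For the unit ball $\bB^n$,
$$
K=\frac{n!}{\pi^n}(1-|z|^2)^{-n-1},\qquad H\equiv-\frac{2}{n+1},\qquad S\equiv-n .
$$
The problem of recognizing the ball from $H$ goes back to Lu.

\begin{customtheorem}{0}{\rm (Lu, \cite{Lu}).}
A bounded domain whose Bergman metric is complete and has constant holomorphic sectional curvature is biholomorphic to $\bB^n$.
\end{customtheorem}

Without completeness, one has to allow for sets that the Bergman space does not detect. Following \cite{ETX25}, a relatively closed set $E\subset\bB^n$ is \emph{Bergman-negligible} if it has measure zero and each function in $A^2(\bB^n\setminus E)$ extends holomorphically to $\bB^n$. After work of Dong--Wong \cite{DW}, Huang--Li \cite{HL25} replaced completeness in Theorem 0 by pseudoconvexity, and obtained the ball less a pluripolar set. Ebenfelt, Treuer and Xiao then treated all bounded domains.

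\begin{customtheorem}{A}{\rm (Ebenfelt--Treuer--Xiao, \cite[Theorem 1 and Corollary 1]{ETX25}).}
On a bounded domain $D\subset\bC^n$, the curvature $H$ is constant if and only if $D$ is biholomorphic to $\bB^n$ less a Bergman-negligible subset. The constant is then $-2/(n+1)$. If moreover $D$ has $C^0$-boundary, it is biholomorphic to $\bB^n$.
\end{customtheorem}

There has been much progress since. Huang--Li \cite{HL26} removed a point separation hypothesis for Stein manifolds. Loi--Palmieri \cite{LP}, Yuan \cite{Yu} and Ebenfelt--Treuer--Xiao \cite{ETX26} replaced the ball by other model domains. For pseudoconvex domains with a smooth strongly pseudoconvex boundary point, the Einstein and constant scalar curvature equations are studied in \cite{HHL,HXL,LL,EG}.

These results start from an \emph{equation} for the Bergman metric. Here we ask whether an \emph{inequality} is enough. We say that a real function \emph{has one sign} if it is everywhere $\ge0$ or everywhere $\le0$, and we write $\delta(z)$ for the Euclidean distance from $z$ to $\partial D$. Our first result applies to the same domains as Theorem A when $n\geq 2$.

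\begin{theorem}\label{main}
Let $D$ be a bounded domain in $\bC^n$, $n\ge2$, and let $\tau<0$. The following are equivalent:
\begin{enumerate}
\item[{\rm (1)}] $H-\tau$ has one sign, and $|H-\tau|\le C\delta^{2n}$ for some constant $C$;
\item[{\rm (2)}] $S-\frac{n(n+1)}2\tau$ has one sign, and $|H-\tau|\le C\delta^{N}$ for some constant $C$, where $N=2n$ if $n\ge3$ and $N=5$ if $n=2$;
\item[{\rm (3)}] $\tau=-2/(n+1)$, and $D$ is biholomorphic to $\bB^n$ less a Bergman-negligible subset.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The hypothesis of Theorem A is the case $C=0$ (a constant value of $H$ is negative by \cite{HL25}). We do not reprove that theorem. We show that (1) and (2) force $H\equiv\tau$, and then apply it.
\item Nonnegative values of $\tau$ do not occur, provided the exponent in (1) is taken larger than $2n$. If $\partial D$ is of class $C^2$, any exponent larger than $n$ suffices in (1), and in that form the sign condition cannot be omitted. See Remark \ref{variants} and Example \ref{BS}.
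\item The implication (2)$\Rightarrow$(3) is in the spirit of the scalar curvature rigidity of complex hyperbolic space (Boualem--Herzlich \cite{BH}). Here the metric may be incomplete, and no model at infinity is given.
\end{enumerate}
\end{remark}

A small smooth piece of boundary makes the decay hypothesis unnecessary, and also makes the result local.

\begin{definition}\label{outer}
A point $q\in\partial D$ is an \emph{outer strongly pseudoconvex point} of $D$ if it has a neighborhood $O$ in which $D$ has $C^\infty$ strongly pseudoconvex boundary, and $D\cap O=D^*\cap O$ for some bounded pseudoconvex domain $D^*\supset D$.
\end{definition}

For pseudoconvex $D$ one takes $D^*=D$. Every smoothly bounded domain, pseudoconvex or not, has such a point (see \S\ref{finish2}).

\begin{theorem}\label{local}
Let $D\subset\bC^n$, $n\ge2$, be a bounded domain with an outer strongly pseudoconvex point $q$. Then exactly one of the following holds:
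\begin{enumerate}
\item[{\rm (1)}] $D$ is biholomorphic to $\bB^n$ less a Bergman-negligible subset;
\item[{\rm (2)}] there are points $z\in D$ arbitrarily close to $q$ with
$$\min_{X\neq0} H(z,X)<-\frac2{n+1}<\max_{X\neq0} H(z,X).$$
\end{enumerate}
\end{theorem}

No other number can replace $-2/(n+1)$, since this is the limit of $H$ at $q$ (cf.\ Klembeck \cite{Kl}).

\begin{cor}\label{smooth}
Let $D\subset\bC^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary. If $H\le-2/(n+1)$ everywhere, or $H\ge-2/(n+1)$ everywhere, then $D$ is biholomorphic to $\bB^n$.
\end{cor}

It is natural to hope that one of these two inequalities suffices on every bounded domain, with no condition at the boundary. This is false for both.

\begin{theorem}\label{examples}
Let $n\ge2$, $-2/(n+1)\le\tau<0$ and $\eta>0$. There are domains $D_+,D_-\subset\bB^n$ whose Bergman metrics satisfy
$$0<\pm\big(H(z,X)-\tau\big)<\eta\,(1-|z|^2)^{1/2},\qquad z\in D_\pm,\quad X\ne0 .$$
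Neither is biholomorphic to $\bB^n$ less a Bergman-negligible subset.
\end{theorem}

In particular, the value of the constant in Theorem A is unstable: $H$ can be uniformly as close as we like to any number in $[-2/(n+1),0)$.

Two questions remain open here. The domains $D_\pm$ are not pseudoconvex, and we do not know whether a one-sided bound by $-2/(n+1)$ suffices on every bounded pseudoconvex domain. We also do not know the best exponents in Theorem \ref{main}.

Section \ref{prelim} contains two curvature lemmas. Theorem \ref{main} is proved in Section \ref{proof1}, by combining Berger's averaging formula \cite{Be} with Chern--Weil integrals of the kind introduced by Apte \cite{Ap} for compact manifolds. Theorem \ref{local} and Corollary \ref{smooth} are proved in Section \ref{proof2}. As in the work on Cheng's conjecture \cite{FW,HX}, the first step there is to show that the boundary is spherical. Section \ref{sectionexamples} contains the examples.

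\section{Preliminaries}\label{prelim}

\subsection{The deviation from constant curvature}

For a K\"ahler metric $g$ with K\"ahler form $\omega=i g_{j\bar k}dz_j\wedge d\bar z_k$, we use the conventions
$$R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}g_{i\bar j}+g^{p\bar q}\,\partial_kg_{i\bar q}\,\partial_{\bar l}g_{p\bar j},\qquad H(z,X)=\frac{R(X,\bar X,X,\bar X)}{|X|_g^4}.$$
The Ricci form is $\mathrm{Ric}=-i\ddb\log\det g$, and $S$ is its trace. Given $\tau\in\mathbb R$, put
$$W_{i\bar jk\bar l}=R_{i\bar jk\bar l}-\frac\tau2(g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j}),\quad \theta=\mathrm{Ric}-\frac{(n+1)\tau}2\,\omega,\quad S_\tau=S-\frac{n(n+1)}2\tau .$$
Thus $\theta$ is the contraction of $W$, the function $S_\tau$ is the trace of $\theta$, and $d\theta=0$.

\begin{lem}\label{berger}
At each point $z$ we have $|W|_g\le C_n\max_X|H(z,X)-\tau|$. If $H(z,\cdot)-\tau$ has one sign, then $S_\tau(z)$ has that sign and $|W|_g\le C_n|S_\tau|$ at $z$.
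\end{lem}

\begin{proof}
For unit vectors, $W(X,\bar X,X,\bar X)=H(z,X)-\tau$. A tensor with the K\"ahler symmetries is determined by these values. Hence the mean of $|W(X,\bar X,X,\bar X)|$ over the unit sphere is a norm on the finite dimensional space of such tensors. By Berger's formula, the mean of $W(X,\bar X,X,\bar X)$ is $2S_\tau/(n(n+1))$. Both assertions follow.
\end{proof}

\subsection{Perturbations of the hyperbolic metric}

Write $z=(z',z_n)$. We use $\rho$ both for $1-|z|^2$ on $\bB^n$ and for $z_n+\bar z_n-|z'|^2$ on the Siegel domain $\Sigma$, where the latter is positive. Let $h$ be the metric with potential $-\log\rho$. Subscripts $X,\bar X$ denote derivatives along a constant $(1,0)$-vector and its conjugate. For a smooth real function $\sigma$, set
$$L\sigma(z,X)=\frac{\sigma_{XX\bar X\bar X}}{\rho\,|X|_h^4}.$$

\begin{lem}\label{variation}
Fix $\mu>0$ and a point $z$, and let $\|\sigma\|$ be the norm of the $4$-jet of $\sigma$ at $z$. As $\|\sigma\|\to0$, the metric with potential $-\mu\log(\rho+\sigma)$ satisfies
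\begin{equation}\label{lin}
H(z,X)=-\frac2\mu+\frac1\mu L\sigma(z,X)+O(\|\sigma\|^2).
\end{equation}
On $\Sigma$ we have $L(\rho^{m+1})=m(m+1)\rho^mP_m(s)$, where
$$P_m(s)=(m-1)(m-2)s^2-4(m-1)s(1-s)+2(1-s)^2,\qquad s=\frac{|\rho_X|^2}{\rho^2|X|_h^2}.$$
At each point of $\Sigma$, the range of $s$ as $X$ varies is $[0,1]$.
\end{lem}

\begin{proof}
By scaling the metric we may take $\mu=1$. Put $r=\rho+\sigma$, $\psi=-\log r$ and $a=r_{XX}/r=\psi_X^2-\psi_{XX}$. With norms taken in the metric $\psi_{i\bar j}$, differentiation gives
$$\psi_{XX\bar j}=2\psi_X\psi_{X\bar j}-a_{\bar j},\qquad
\psi_{XX\bar X\bar X}=2|X|^4+4|\psi_X|^2|X|^2-2\psi_X\overline{a_{\bar X}}-a_{\bar X\bar X}.$$
Therefore
$$R(X,\bar X,X,\bar X)+2|X|^4=a_{\bar X\bar X}-2\psi_{\bar X}a_{\bar X}+|\bar\partial a|^2
=\frac{r_{XX\bar X\bar X}}{r}+|\bar\partial a|^2-|a|^2 .$$
Since $\rho_{XX}=0$, we have $a=\sigma_{XX}/r$, and \eqref{lin} follows. For the second formula, apply $\partial_{\bar X}^2$ to $(\rho^{m+1})_{XX}=m(m+1)\rho^{m-1}\rho_X^2$ and use $-\rho_{X\bar X}/\rho=(1-s)|X|_h^2$. Finally, $-\rho_{X\bar X}=|X'|^2$, so $0\le s\le1$, with $s=0$ when $\rho_X=0$ and $s=1$ when $X'=0$.
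\end{proof}

Theorems \ref{local} and \ref{examples} rest, respectively, on the two elementary facts
\begin{equation}\label{signs}
P_m(1/m)<0<P_m(0)\quad\text{for } m>1,\qquad\qquad P_{1/2}\ge\tfrac34\quad\text{on }[0,1].
\end{equation}
Note also that $L(\rho u)$ is the derivative at $\epsilon=0$ of the holomorphic sectional curvature of $h_{i\bar j}-\epsilon u_{i\bar j}$. So the operator $u\mapsto L(\rho u)$ commutes with automorphisms and with Cayley transforms $\bB^n\to\Sigma$.

\section{Proof of Theorem \ref{main}}\label{proof1}

If (3) holds, then $H\equiv\tau$, which gives (1) and (2). For the converse implications, we assume from now on that $\tau<0$ and $|H-\tau|\le C\delta^{2n}$; this is part of both (1) and (2). By Lemma \ref{berger},
\begin{equation}\label{decay}
|\theta|_g+|W|_g\le C\delta^{2n}.
\end{equation}
The constant $C$ may change from line to line.

\subsection{Integration by parts}

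We first record that
\begin{equation}\label{upper}
|X|_g\le C|X|/\delta .
\end{equation}
Indeed, choose $\delta_0$ with $H\le\tau/2$ on $\{\delta<2\delta_0\}$. If $\delta(z)<\delta_0$ and $|X|=1$, the disc $\zeta\mapsto z+\zeta\delta(z)X$, $|\zeta|<1$, lies in this set. The induced metric has curvature at most $\tau/2$ by the Gauss equation, and the Ahlfors--Schwarz lemma gives \eqref{upper} at $z$. The remaining points form a compact set.

Let $\tilde\delta$ be a regularized distance \cite[Ch.~VI]{St}: a smooth function comparable to $\delta$ with $|\nabla^k\tilde\delta|\le C_k\delta^{1-k}$. Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_j=\chi(-j^{-1}\log\tilde\delta)$. Then $\chi_j\in C_c^\infty(D)$, $\chi_j\to1$, and $d\chi_j$ is supported in $A_j=\{e^{-2j}\le\tilde\delta\le e^{-j}\}$. Since $\vol(D)^{-1}\le K\le C\delta^{-2n}$, we have
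\begin{equation}\label{cutoff}
|\nabla^k\chi_j|\le\frac{C}{j\,\delta^k}\quad(k=1,2),\qquad |\log K|\le Cj\ \text{ on }A_j,\qquad \vol(A_j)\to0 .
\end{equation}
Here derivatives and volumes are Euclidean.

\begin{lem}\label{stokes}
Let $\alpha$ be a smooth closed $(p,p)$-form on $D$ with $p<n$ and $|\alpha|_g\le C\delta^{2n}$. Then $\int_D\alpha\wedge\omega^{n-p}=0$.
\end{lem}

\begin{proof}
By \eqref{upper}, the Euclidean coefficients of $\alpha\wedge\omega^{n-p}$ are bounded, and those of $\alpha\wedge\omega^{n-p-1}$ are $O(\delta^2)$. As $\omega=i\ddb\log K$, two integrations by parts give
$$\int_D\chi_j\,\alpha\wedge\omega^{n-p}=\int_{A_j}(\log K)\, i\ddb\chi_j\wedge\alpha\wedge\omega^{n-p-1}.$$
By \eqref{cutoff}, the right side is at most $C\vol(A_j)$ in absolute value. Let $j\to\infty$.
\end{proof}

In dimension two we shall also need to bound the Christoffel symbols $\Gamma^b_{aj}$ of $g$ in the Euclidean coordinates. We regard $\Gamma$ as a tensor, namely the difference between the Levi-Civita connection and the flat one.

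\begin{lem}\label{christoffel}
We have $|\Gamma|_g\le C/\delta$.
\end{lem}

\begin{proof}
Fix $z\in D$ and a bounded holomorphic function $f$ on $D$. Write $K_x=K(\cdot,x)$ and, for $x$ near $z$,
$$u=\frac{fK_z}{K(z,z)^{1/2}},\qquad v_x=\frac{K(z,z)^{1/2}K_x}{K(z,x)}.$$
Then $f(x)=\langle u,v_x\rangle$ and $\|u\|\le\sup|f|$. Use holomorphic coordinates centered at $z$ in which the first derivatives of $g$ vanish at $z$. The function $\log\|v_x\|^2$ is a potential for $g$ whose Taylor series at $z$ has no purely holomorphic or antiholomorphic terms. Hence $\partial_X^2\partial_{\bar X}^2\|v_x\|^2=(2-H(z,X))|X|_g^4$ at $x=z$. Since $v_x$ is antiholomorphic in $x$, the Cauchy--Schwarz inequality bounds the covariant Hessian of $f$ at $z$:
$$|\nabla df(X,X)|^2\le(2-H(z,X))\,|X|_g^4\,\sup|f|^2 .$$
Now take for $f$ the Euclidean coordinate functions. As $H$ is bounded, the vector $\Gamma(X,X)$ has Euclidean length at most $C|X|_g^2$. The lemma follows from \eqref{upper} and the symmetry of $\Gamma$.
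\end{proof}

\subsection{Finishing the proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
By Theorem A, it is enough to show that (1) and (2) each imply $W=0$. In both cases $S_\tau$ has one sign. By \eqref{decay} and Lemma \ref{stokes},
$$\int_DS_\tau\,\omega^n=n\int_D\theta\wedge\omega^{n-1}=0 .$$
This is where $n\ge2$ is used. Thus $S_\tau\equiv0$. In case (1), Lemma \ref{berger} now gives $W=0$.

Assume (2). Consider the matrix of $(1,1)$-forms $\mathcal W^b_a=i g^{b\bar c}W_{a\bar cj\bar k}\,dz_j\wedge d\bar z_k$, and define $\mathcal R$ from $R$ in the same way. The difference $\mathcal R-\mathcal W$ is parallel, so the Bianchi identity gives $d^\nabla\mathcal W=0$. Consequently $\Tr(\mathcal W\wedge\mathcal W)$ is closed, and the entries of $\mathcal W$ are $\bar\partial$-closed. For $(1,1)$-forms $\alpha,\beta$ we have, in a unitary frame,
$$n(n-1)\,\alpha\wedge\beta\wedge\omega^{n-2}=\Big(\sum_j\alpha_{j\bar j}\sum_k\beta_{k\bar k}-\sum_{j,k}\alpha_{j\bar k}\beta_{k\bar j}\Big)\omega^n .$$
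Since $S_\tau=0$, this yields
\begin{equation}\label{c1}
\theta\wedge\theta\wedge\omega^{n-2}=\mathrm{Ric}\wedge\theta\wedge\omega^{n-2}=-\frac{|\theta|_g^2\,\omega^n}{n(n-1)},
\end{equation}
and, once it is known that $\theta=0$,
\begin{equation}\label{c2}
\Tr(\mathcal W\wedge\mathcal W)\wedge\omega^{n-2}=\Tr(\mathcal R\wedge\mathcal W)\wedge\omega^{n-2}=-\frac{|W|_g^2\,\omega^n}{n(n-1)}.
\end{equation}

If $n\ge3$, Lemma \ref{stokes} applies with $p=2$. The choice $\alpha=\theta\wedge\theta$ gives $\theta=0$. The choice $\alpha=\Tr(\mathcal W\wedge\mathcal W)$ then gives $W=0$.

If $n=2$, write $\mathcal R=i\bar\partial\Gamma$ with $\Gamma=(\Gamma^b_{aj}dz_j)$. The $(2,1)$-forms $\gamma_1=i(\Tr\Gamma)\wedge\theta$ and $\gamma_2=i\Tr(\Gamma\wedge\mathcal W)$ satisfy
$$d\gamma_1=\mathrm{Ric}\wedge\theta,\qquad d\gamma_2=\Tr(\mathcal R\wedge\mathcal W).$$
Here $|W|_g\le C\delta^5$, so $|\gamma_k|_g\le C\delta^4$ by Lemma \ref{christoffel}. By \eqref{upper}, the Euclidean coefficients of $\gamma_k$ are $O(\delta)$. Therefore
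$$\Big|\int_D\chi_j\,d\gamma_k\Big|=\Big|\int_{A_j}d\chi_j\wedge\gamma_k\Big|\le C\vol(A_j)\to0 .$$
Now \eqref{c1} gives $\theta=0$, and then \eqref{c2} gives $W=0$.
\end{proof}

\begin{remark}\label{variants}
The proof of (1)$\Rightarrow$(3) has two variants. In both, suppose that $H-\tau$ has one sign and is $O(\delta^N)$. We need only check that $I_j=\int_{A_j}(\log K)\,i\ddb\chi_j\wedge\theta\wedge\omega^{n-2}$ tends to $0$, since Fatou's lemma then gives $S_\tau\equiv0$.
\begin{enumerate}
\item Let $\tau$ be any real number, let $N>2n$, and put $\beta=i\ddb|z|^2$. The integrand of $I_j$ is bounded by $C\delta^{N-2}\beta\wedge\omega^{n-1}$. On a Whitney cube of side $t$ that meets $A_j$, the Chern--Levine--Nirenberg inequality \cite{CLN} bounds the mass of $\beta\wedge\omega^{n-1}$ by $Ct^2j^{n-1}$. Summing over the cubes gives $|I_j|\le Cj^{n-1}e^{-(N-2n)j}\to0$. So $H\equiv\tau$, and $\tau=-2/(n+1)$ by Theorem A.
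\item Let $\tau<0$, let $N>n$, and suppose $\partial D$ is $C^2$. Take a positive $C^2$ defining function $r$ in place of $\tilde\delta$, and put $\gamma=r^{-2}i\partial r\wedge\bar\partial r+r^{-1}\beta$. If $|X|_\gamma$ is small at $z$, then $r$ is comparable to $r(z)$ on the disc $z+\zeta X$, $|\zeta|<1$. The proof of \eqref{upper} thus gives $\omega\le C\gamma$. Also $\pm i\ddb\chi_j\le Cj^{-1}\gamma$. Hence $|I_j|\le C\int_{A_j}\delta^{N-n-1}dV\to0$.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{local} and Corollary \ref{smooth}}\label{proof2}

In this section $q$, $O$ and $D^*$ are as in Definition \ref{outer}, and $\tau=-2/(n+1)$. Put
$$\kappa=\Big(\frac{\pi^n}{n!}K\Big)^{-1/(n+1)},\qquad J[u]=(-1)^n\det\begin{pmatrix}u&u_{\bar k}\\ u_j&u_{j\bar k}\end{pmatrix}.$$
For $u>0$ we have $J[u]=u^{n+1}\det\big((-\log u)_{j\bar k}\big)$. Since $g$ has potential $-(n+1)\log\kappa$,
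\begin{equation}\label{scalar}
S+n=-g^{j\bar k}\,\partial_j\partial_{\bar k}\log J[\kappa].
\end{equation}
Under a holomorphic change of coordinates $\Psi$, we replace $\kappa$ by $|\det\Psi'|^{-2/(n+1)}\kappa\circ\Psi$. With this rule $J$ transforms as a scalar function. For $\bB^n$ and $\Sigma$ we have $\kappa=\rho$ and $J[\rho]=1$. For the dilations $\Lambda_t(z)=(tz',t^2z_n)$, the rule reads $u\mapsto u_t:=t^{-2}u\circ\Lambda_t$.

\subsection{The boundary is spherical}

We use the following known results.

\begin{enumerate}[(a)]
\item (Fefferman \cite{Fe76}.) Let $r^{(0)}$ be a smooth defining function, positive inside, for a strongly pseudoconvex boundary. Put
$$r^{(1)}=J[r^{(0)}]^{-\frac1{n+1}}r^{(0)},\qquad r^{(k)}=r^{(k-1)}\Big(1+\frac{1-J[r^{(k-1)}]}{k(n+2-k)}\Big),\quad 2\le k\le n+1 .$$
Then $r=r^{(n+1)}$ satisfies $J[r]=1+O(r^{n+1})$, and this equation determines $r$ modulo $O(r^{n+2})$.

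\item (Fefferman \cite{Fe74}, Graham \cite{Gr}.) On a smoothly bounded strongly pseudoconvex domain,
\begin{equation}\label{expansion}
K=\frac{n!}{\pi^n}\,r^{-n-1}\big(1+a\,r^{\ell/2}+b\,r^{n+1}\log r\big),
\end{equation}
with $a,b$ smooth up to the boundary. Here and below, $\ell=4$ if $n\ge3$ and $\ell=6$ if $n=2$.

\item (Hsiao--Huang--Li \cite[Theorem 1.3]{HHL}.) There is a smoothly bounded strongly pseudoconvex domain $G\subset D^*\cap O$, equal to $D^*$ near $q$, such that $K_G(z,w)-K_{D^*}(z,w)$ is smooth up to the boundary near $(q,q)$.

\item (Chern--Moser \cite{CM}.) Give $z'$ weight $1$ and $z_n$ weight $2$. Let $O_k$ denote a smooth function whose Taylor series at $0$ has only terms of weight at least $k$. At a smooth strongly pseudoconvex boundary point $p$, there are holomorphic coordinates centered at $p$ with a defining function $\rho-F(z')+O_{\ell+1}$, where $\rho=z_n+\bar z_n-|z'|^2$. If $n\ge3$, then $F$ is a harmonic polynomial of bidegree $(2,2)$. If $n=2$, then $F=2\re(cz_1^4\bar z_1^2)$. If $F=0$ for all $p$ in an open piece of the boundary, that piece is \emph{spherical}, that is, locally CR diffeomorphic to $\partial\bB^n$.
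\end{enumerate}

\begin{lem}\label{localexp}
The expansion \eqref{expansion} holds for $D$ near $q$, in any local holomorphic coordinates.
\end{lem}

\begin{proof}
Since $G\subset D\subset D^*$, both $K_G-K_D$ and $K_D-K_{D^*}$ are positive semidefinite kernels on $G$. By the Cauchy--Schwarz inequality, on the diagonal,
$$|\partial^\alpha\bar\partial^\beta(K_G-K_D)|^2\le\partial^\alpha\bar\partial^\alpha(K_G-K_{D^*})\cdot\partial^\beta\bar\partial^\beta(K_G-K_{D^*}).$$
By (c), all derivatives of $K_G-K_D$ are bounded near $q$. So this function is smooth up to the boundary. As $\ell/2\le n+1$, it can be absorbed into the term with coefficient $a$ in the expansion of $K_G$. The form of \eqref{expansion} is preserved by coordinate changes, because $r$ transforms in the same way as $\kappa$.
\end{proof}

\begin{pro}\label{spherical}
Suppose that $H(z,\cdot)-\tau$ has one sign for each $z\in D$ near $q$, the sign being allowed to depend on $z$. Then $\partial D$ is spherical near $q$.
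\end{pro}

\begin{proof}
Fix $p\in\partial D$ near $q$, use the coordinates in (d), and run the algorithm (a) from $r^{(0)}=\rho-F+O_{\ell+1}$. If $u=\rho+O_\ell$, then $J[u]\circ\Lambda_t=J[u_t]=1+O(t^{\ell-2})$, so $J[u]=1+O_{\ell-2}$. Each step of the algorithm therefore multiplies by $1+O_{\ell-2}$. It follows that
$$r=\rho+\sigma+O_{\ell+1},$$
where $\sigma$ is a real polynomial of weight $\ell$ and $\sigma=-F$ on $\partial\Sigma$.

The following estimates hold as $t\to0$, with all derivatives, on compact subsets of $\Sigma$. By Lemma \ref{localexp}, $\kappa_t=r_t+O(t^\ell|\log t|)$. By (a), $J[r_t]=1+O(t^{2n+2})$. Hence
$$\kappa_t=\rho+t^{\ell-2}\sigma+o(t^{\ell-2}),\qquad J[\kappa_t]=1+o(t^{\ell-2}).$$
By \eqref{scalar}, the metric $\Lambda_t^*g$ has $S_\tau=S+n=o(t^{\ell-2})$. The sign hypothesis and Lemma \ref{berger} improve this to $H-\tau=o(t^{\ell-2})$. Comparing with \eqref{lin}, we get $\sigma_{XX\bar X\bar X}=0$ on $\Sigma$ for every $X$.

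By polarization, each monomial of $\sigma$ has degree at most one in $z$ or at most one in $\bar z$. On $\partial\Sigma$ we may substitute $\bar z_n=|z'|^2-z_n$. So there are holomorphic polynomials $A,B_1,\dots,B_{n-1}$ with
$$F(z')=\re\Big(A(z)+\sum_{j<n}\bar z_jB_j(z)\Big)\qquad\text{for } z_n=\tfrac12|z'|^2+iy,\quad y\in\mathbb R.$$
If $n\ge3$, set $y=0$ and compare terms of bidegree $(2,2)$. This shows that $|z'|^2$ divides the harmonic polynomial $F$, so $F=0$. If $n=2$, compare the terms of weight $6$ that are multiplied by $e^{2i\vartheta}$ under $z_1\mapsto e^{i\vartheta}z_1$. This gives $cz_1^4\bar z_1^2=c_1z_1^2z_2^2+c_2z_1^3\bar z_1z_2$ for some constants $c_1,c_2$. The coefficients of $y^2$ and $y$ show that $c_1=c_2=0$, so again $F=0$. Now apply (d).
\end{proof}

\subsection{The kernel near a spherical point}

Suppose that $\partial D$ is spherical near $q$, and let $e=(0,\dots,0,1)$. By the Lewy extension theorem \cite{Bo}, a local CR diffeomorphism to the sphere and its inverse extend holomorphically to the pseudoconvex sides, smoothly up to the boundary. So for small $\epsilon>0$ we may identify a one-sided neighborhood of $q$ in $D\cap O$ with the cap
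$$\mathcal C=\{\zeta\in\bB^n:|\zeta_n-1|<4\epsilon\}.$$
We treat elements of $L^2(D)$ as $(n,0)$-forms, so that this identification preserves norms. On $\mathcal C$, forms and the kernel $K$ of $D$ are written in the coordinates $\zeta$.

The next statement is a case of the analytic localization of the Bergman kernel, which goes back to Kashiwara \cite{Ka}. Since $D$ need not be pseudoconvex, we prove it directly.

\begin{pro}\label{analytic}
The function $K(z,z)-K_{\bB^n}(z,z)$ extends real-analytically to $V=\{z\in\bC^n:|z-e|<\epsilon\}$.
\end{pro}

\begin{proof}
Let $k_z=K_{\bB^n}(\cdot,z)$. Choose a smooth real function $\chi=\chi(\zeta_n)$ equal to $1$ for $|\zeta_n-1|\le2\epsilon$ and to $0$ for $|\zeta_n-1|\ge3\epsilon$. Expressions on $\mathcal C$ containing $\chi$ or its derivatives as a factor are extended by zero to $D^*$. Define $m_z$ by
$$\overline{m_z(\zeta)}=\frac{(n-1)!}{\pi^n}\,\frac{\partial\chi}{\partial\bar\zeta_n}\,\frac{1-|\zeta_n|^2}{(z_n-\zeta_n)(1-\langle z,\zeta\rangle)^n}.$$
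Let $Z=\{\zeta\in\bB^n:|\zeta_n-1|\ge2\epsilon\}$. For $z\in V$ and $\zeta\in Z$, both $|z_n-\zeta_n|$ and $|1-\langle z,\zeta\rangle|$ are at least $\epsilon$. So $z\mapsto m_z$ and $z\mapsto k_z|_Z$ are antiholomorphic on all of $V$, with values in $L^2$. We claim that
\begin{equation}\label{repr}
f(z)=\langle f,\chi k_z+m_z\rangle,\qquad f\in A^2(\mathcal C),\quad z\in V\cap\bB^n .
\end{equation}
Polynomials are dense in $A^2(\mathcal C)$, because $\mathcal C$ is bounded and convex. So we may take $f=\zeta'^\alpha\zeta_n^j$. Put $d=n+|\alpha|$. Expanding in powers of $\langle z',\zeta'\rangle$ and integrating in $\zeta'$, we find that the right side of \eqref{repr} equals
$$\frac{z'^\alpha}{\pi}\int_{|\xi|<1}\xi^j\left[d\,\chi(\xi)\frac{(1-|\xi|^2)^{d-1}}{(1-z_n\bar\xi)^{d+1}}+\frac{\partial\chi/\partial\bar\xi}{z_n-\xi}\Big(\frac{1-|\xi|^2}{1-z_n\bar\xi}\Big)^d\right]dA(\xi).$$
The integrand is $(z_n-\xi)^{-1}$ times the $\bar\xi$-derivative of $\xi^j\chi(\xi)\big((1-|\xi|^2)/(1-z_n\bar\xi)\big)^d$. The Cauchy--Pompeiu formula now gives \eqref{repr}.

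Let $P$ be the Bergman projection of $D$, and let $K_z\in A^2(D)$ represent evaluation at $z\in V\cap\bB^n$. By \eqref{repr}, $K_z=P(\chi k_z+m_z)$. The $\bar\partial$-closed forms $\bar\partial\chi\wedge k_z$ on $D^*$ are square integrable and depend antiholomorphically on $z\in V$. By H\"ormander's theorem \cite{Ho}, $\bar\partial$ has a bounded linear solution operator in $L^2$ on $D^*$. We thus obtain solutions of $\bar\partial u_z=\bar\partial\chi\wedge k_z$ that depend antiholomorphically on $z\in V$. For $z\in V\cap\bB^n$ we have $\chi k_z-u_z\in A^2(D)$, and so
$$K_z=\chi k_z+E_z,\qquad E_z=P(u_z+m_z)-u_z .$$
The map $z\mapsto E_z\in L^2(D)$ is antiholomorphic on all of $V$.

Expand $\langle E_w,E_z\rangle=\langle K_w-\chi k_w,K_z-\chi k_z\rangle$, and use \eqref{repr} in the two mixed terms. For $z,w\in V\cap\bB^n$, the result is
$$K(z,w)-K_{\bB^n}(z,w)=\langle\chi k_w+E_w,m_z\rangle+\langle m_w,\chi k_z+E_z\rangle-\langle E_w,E_z\rangle-\int_{\bB^n}(1-\chi^2)k_w\overline{k_z}\,dV .$$
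The right side involves $k_z$ and $k_w$ only on $Z$. Hence it is holomorphic in $(z,\bar w)$ for $z,w\in V$.
\end{proof}

\subsection{Finishing the proof}\label{finish2}

\begin{proof}[{\bf Proof of Theorem \ref{local}}]
If (1) holds, then $H\equiv\tau$ and (2) fails. Suppose now that (2) fails. By Proposition \ref{spherical}, $\partial D$ is spherical near $q$, so Proposition \ref{analytic} applies. We choose the cap $\mathcal C$ so small that $H(z,\cdot)-\tau$ has one sign at each of its points.

Assume that $K-K_{\bB^n}$ is not identically zero on $V$. Being real-analytic, it vanishes only to finite order along the sphere. So near some $p\in V\cap\partial\bB^n$ it is $\rho^j$ times a nonvanishing smooth function, for some integer $j\ge0$. With $m=n+1+j$, this gives
\begin{equation}\label{leading}
\kappa=\rho+b\,\rho^{m+1},\qquad b\ \text{smooth near }p,\quad b(p)\ne0 .
\end{equation}
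Apply a Cayley transform taking $p$ to $0\in\partial\Sigma$. It multiplies $\kappa$ and $\rho$ by the same smooth positive factor, so \eqref{leading} keeps its form. Dilating, we get $\kappa_t=\rho+t^{2m}b(0)\rho^{m+1}+o(t^{2m})$. At a fixed point of $\Sigma$, Lemma \ref{variation} shows that $\Lambda_t^*g$ satisfies
$$H-\tau=t^{2m}\,\frac{m(m+1)}{n+1}\,b(0)\,\rho^mP_m(s)+o(t^{2m}).$$
By \eqref{signs}, for small $t$ this takes both signs as $X$ varies. That contradicts the choice of $\mathcal C$.

Thus $K=K_{\bB^n}$ on $V\cap\bB^n$, and $W=0$ on an open subset of $D$. The tensor $W$ is real-analytic, so $H\equiv\tau$ on $D$. Theorem A gives (1).
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{smooth}}]
Let $q$ maximize $|z|$ on $\overline D$. Then $\partial D$ is strongly convex near $q$, and the real tangent hyperplane at $q$ meets $\overline D$ only at $q$. By compactness, $D$ lies on one side of the tangent hyperplane at every boundary point near $q$. Hence the convex hull $D^*$ of $D$ agrees with $D$ near $q$, and $q$ is an outer strongly pseudoconvex point. By Theorem \ref{local}, $H$ is constant. The last assertion of Theorem A completes the proof.
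\end{proof}

\section{Examples}\label{sectionexamples}

\begin{example}\label{BS}
Burns and Shnider \cite{BS} constructed bounded strongly pseudoconvex domains with smooth spherical boundary that are not biholomorphic to the ball. By Proposition \ref{analytic}, near each boundary point of such a domain we have $\kappa=\rho+b\rho^{n+2}$ with $b$ smooth. The dilation argument above, which is locally uniform in the boundary point, gives $H+2/(n+1)=O(\delta^{n+1})$. So the sign condition is needed in part 2 of Remark \ref{variants}.
\end{example}

To prove Theorem \ref{examples}, we choose a weight on the ball whose kernel has the required curvature, and imitate the weight by removing small cubes.

\begin{proof}[{\bf Proof of Theorem \ref{examples}}]
Let $\mu=-2/\tau\ge n+1$, $\rho=1-|z|^2$ and $d\nu=\rho^{\mu-n-1}dV$. The space $\mathcal H=A^2(\bB^n,\nu)$ has reproducing kernel $k(z,w)=k_w(z)=c(1-\langle z,w\rangle)^{-\mu}$, with $c=1/\nu(\bB^n)$.

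\medskip\noindent\emph{Step 1: the weight.} With $d\xi$ the normalized measure on the sphere, put
$$\varphi(z)=\int_{\partial\bB^n}\Big(\frac{\rho(z)}{|1-\langle z,\xi\rangle|^2}\Big)^{1/2}d\xi .$$
As $n\ge2$, the function $\varphi$ is comparable to $\rho^{1/2}$ \cite[1.4.10]{Ru}. A suitable Cayley transform sending $\xi$ to infinity turns the expression in parentheses into the function $\rho$ of $\Sigma$. Lemma \ref{variation} with $m=1/2$, together with \eqref{signs} and the invariance of $u\mapsto L(\rho u)$, therefore gives
\begin{equation}\label{positive}
\tfrac9{16}\,\varphi\le L(\rho\varphi)\le C\varphi .
\end{equation}
The function $\varphi$ is an eigenfunction of the invariant Laplacian. So for $\psi\in\mathrm{Aut}(\bB^n)$, the mean of $\varphi\circ\psi$ over a sphere centered at $0$ is $\varphi(\psi(0))$ times a positive number depending only on the radius \cite[4.2.2, 4.2.4]{Ru}. Let $T_\varphi$ be the bounded positive operator on $\mathcal H$ with $\langle T_\varphi f,f\rangle=\int|f|^2\varphi\,d\nu$. Taking $\psi(0)=z$ and changing variables, we obtain a constant $b>0$ with
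\begin{equation}\label{berezin}
\frac{\langle T_\varphi k_z,k_z\rangle}{k(z,z)}=c\int_{\bB^n}\varphi\circ\psi\,d\nu=b\,\varphi(z).
\end{equation}
For a small real $\epsilon\ne0$ of either sign, our weight is $v=\frac12(1+\epsilon\varphi)\rho^{\mu-n-1}$. It satisfies $0<v<1$.

\medskip\noindent\emph{Step 2: the domain.} Take a Whitney decomposition of $\bB^n$ into closed cubes with edges parallel to the real axes. On any one of them, Cauchy's estimates bound the gradient of $|f|^2$ by a multiple of $\langle T_\varphi f,f\rangle$, uniformly in $f\in\mathcal H$. Subdividing each cube finely enough, we get a locally finite family of cubes $Q$ with
$$\operatorname{osc}_Q|f|^2\le\frac{\epsilon^2}{\vol(\bB^n)}\langle T_\varphi f,f\rangle,\qquad f\in\mathcal H .$$
Let $Q'$ be the closed cube concentric with $Q$ for which $\vol(Q\setminus Q')=\int_Qv\,dV$. It lies in the interior of $Q$, so $D=\bB^n\setminus\bigcup Q'$ is open and connected. Summing over the cubes gives
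\begin{equation}\label{approx}
\Big|\int_D|f|^2dV-\int_{\bB^n}|f|^2v\,dV\Big|\le\epsilon^2\langle T_\varphi f,f\rangle,\qquad f\in\mathcal H .
\end{equation}
In particular $\mathcal H\subset A^2(D)$.

Conversely, let $f\in A^2(D)$. By Hartogs' theorem, $f$ extends holomorphically to $\bB^n$. Let $d'<d$ be the side lengths of $Q'$ and $Q$, and let $Q_t$ be the concentric cube of side $t$. Carleman's inequality $\int|F|^2dA\le\frac1{4\pi}(\oint|F|\,ds)^2$, applied on squares in the variable $z_1$, gives $\int_{Q_t}|f|^2\le\frac t\pi\int_{\partial Q_t}|f|^2$. Integrating over $d'<t<d$, we get
$$\Big(1-\frac{d'}d\Big)\int_{Q'}|f|^2dV\le\int_{Q\setminus Q'}|f|^2dV .$$
The mean of $v$ on $Q$ is $1-(d'/d)^{2n}\le2n(1-d'/d)$, and $\max_Qv/\min_Qv$ is bounded independently of $Q$. Hence $\int_{\bB^n}|f|^2v\,dV<\infty$. So $A^2(D)=\mathcal H$ as sets.

\medskip\noindent\emph{Step 3: the kernel.} From here on, constants are independent of $\epsilon$. By \eqref{approx}, $2\int_D|f|^2dV=\langle(I+A)f,f\rangle$, where
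$$A=T_\varphi^{1/2}(\epsilon I+E_0)T_\varphi^{1/2},\qquad E_0=E_0^*,\quad \|E_0\|\le2\epsilon^2 .$$
For small $\epsilon$, the identity $(I+A)^{-1}=I-A+A(I+A)^{-1}A$ shows that
$$(I+A)^{-1}=I-\epsilon T_\varphi+T_\varphi^{1/2}E_1T_\varphi^{1/2},\qquad\|E_1\|\le C\epsilon^2 .$$
For a bounded operator $E$, put $\widetilde E(z,w)=\langle ET_\varphi^{1/2}k_w,T_\varphi^{1/2}k_z\rangle/k(z,w)$. By \eqref{berezin}, $\widetilde I(z,z)=b\varphi(z)$. Since $K_D(z,w)=2\langle(I+A)^{-1}k_w,k_z\rangle$, we have
\begin{equation}\label{kernel}
K_D(z,z)=2k(z,z)\big(1-\epsilon b\varphi(z)+\widetilde E_1(z,z)\big).
\end{equation}

\medskip\noindent\emph{Step 4: the curvature.} Fix $z_0\in D$ and $\psi\in\mathrm{Aut}(\bB^n)$ with $\psi(0)=z_0$. By \eqref{berezin},
$$|\widetilde E(z,w)|\le b\,\|E\|\,\big(\varphi(z)\varphi(w)\big)^{1/2}\,\frac{(k(z,z)k(w,w))^{1/2}}{|k(z,w)|}.$$
The last factor is invariant under automorphisms. On $\{|z|\le1/2\}$, the function $\varphi\circ\psi$ is comparable to $\varphi(z_0)$, uniformly in $z_0$. As $\widetilde E$ is holomorphic in $(z,\bar w)$, Cauchy's estimates bound the $4$-jet of $\widetilde E(\psi(z),\psi(z))$ at $0$ by $C\|E\|\varphi(z_0)$.

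Apply this with $E=I$ and $E=E_1$. By \eqref{kernel}, the metric $\psi^*g_D$ has potential $-\mu\log(\rho+\sigma)$, where, as $4$-jets at $0$,
$$\sigma=\frac{\epsilon b}\mu\,\rho\cdot(\varphi\circ\psi)+O(\epsilon^2\varphi(z_0)),\qquad\|\sigma\|\le C|\epsilon|\varphi(z_0).$$
Lemma \ref{variation} at the origin and the invariance of $u\mapsto L(\rho u)$ give
$$H(z_0,X)-\tau=\frac{\epsilon b}{\mu^2}\,L(\rho\varphi)(z_0,X)+O(\epsilon^2\varphi(z_0)),$$
uniformly in $z_0$ and $X$. By \eqref{positive}, for small $|\epsilon|$ the quotient $(H-\tau)/(\epsilon\rho^{1/2})$ lies between two fixed positive constants. A small $\epsilon>0$ gives $D_+$, and a small $\epsilon<0$ gives $D_-$.

On either domain, $H$ never equals $\tau$ but tends to $\tau$ as $|z|\to1$. So $H$ is not constant, and the last assertion of the theorem follows.
\end{proof}

\end{document}
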